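# Convex polytopes are not determined by their graph, edge lengths and vertex norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winter conjectured that a convex polytope with the origin in its interior is determined up to isometry by its edge graph, its edge lengths and the norms of its vertices. He proved this when the face lattice is also given. We disprove the conjecture, and its two proposed strengthenings, in every dimension $d\ge5$. The basic counterexample has nine vertices with integer coordinates. These data do not even determine the combinatorial type, and this remains so if the $\lfloor (d-3)/2\rfloor$-skeleton is prescribed as well.

## 1. Introduction

Polytopes are convex and full-dimensional. They are labelled by a finite set $V$: we write $P=\operatorname{conv}p(V)$ and $Q=\operatorname{conv}q(V)$, where $p$ and $q$ are bijections onto the vertex sets. Faces are identified with subsets of $V$. The *$m$-skeleton* is the set of faces of dimension at most $m$.

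Call $P$ and $Q$ **twins** if both contain the origin in their interior and they have the same edge graph on $V$, the same edge lengths and the same vertex norms. The two metric conditions say that

$$\langle p(v),p(w)\rangle=\langle q(v),q(w)\rangle\qquad\text{whenever $v=w$ or $vw$ is an edge.}$$

### Previous results

Winter [6, Conjecture 1.1] conjectured that twins are always congruent. His stronger Conjecture 1.2 asserts congruence whenever the graphs agree, $0\in\operatorname{int}Q$, and $Q$ has edges at most as long and vertex norms at least as large as those of $P$. Conjecture 5.1 of [6], based on an idea of Doolittle, is stronger still.

The best global result known to us is the following.

**Theorem (Winter [6, Theorem 4.7]).** *Conjectures 1.1 and 1.2 hold if $P$ and $Q$ have the same labelled face lattice. In particular, they hold in dimension at most three.*

Winter also proved a centrally symmetric version and a local version [6, Theorems 4.4 and 4.5]. Connelly, Gortler, Theran and Winter [1] gave a streamlined proof of the key lemma. Pachyli, Prosanov and Winter [4] strengthened the local version to prestress stability, by proving the weak stress-flex conjecture of [2]. Akopyan observed that the methods of [6] also prove Stoker's conjecture on dihedral angles (see [7], and Wang and Xie [5] for an earlier proof).

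### New results

**Theorem A.** *There are twins in $\mathbb R^5$, with nine vertices and integer coordinates, that are not congruent under any relabelling. Hence Conjectures 1.1, 1.2 and 5.1 of [6] are false.*

The face lattice in Winter's theorem therefore cannot be replaced by the graph. It cannot be replaced by a skeleton of any fixed dimension either.

**Theorem B.** *Let $m\ge1$ and $d\ge 2m+3$. There are twins in $\mathbb R^d$, with $d+m+5$ vertices and the same $m$-skeleton, that are not combinatorially equivalent under any relabelling.*

**Corollary C.** *For every $d\ge5$ there are $2^{\lfloor d/5\rfloor}$ combinatorially distinct $d$-polytopes, any two of which are twins. Their polars are combinatorially distinct, but have the same facet-ridge graph, the same dihedral angles and the same facet-origin distances.*

Section 6 contains two elementary complements. Conjecture 1.1 is true if one of the two polytopes is simplicial. The graph and edge lengths alone determine the combinatorial type only in dimension at most three, which answers [6, Question 5.7].

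We do not settle Conjectures 1.1 and 1.2 in dimension four, nor whether twins must have the same dimension.

The construction uses a cyclic chain of quadrilaterals. The face lattice of its convex hull depends only on how a certain product, the holonomy, compares with $1$. The graph is the same on both sides of $1$. We construct two chains with the same metric data and reciprocal holonomies.

## 2. Necklaces and their faces

Fix $k\ge3$ and read indices modulo $k$. Let $V=A\sqcup B\sqcup C$, where

$$A=\{a_1,\dots,a_k\},\qquad B=\{b_1,\dots,b_k\},\qquad C=\{c_1,\dots,c_k\}.$$

A **$k$-necklace** is a map $p:V\to\mathbb R^{2k-1}$ whose image affinely spans and which satisfies

$$\lambda_i\,p(a_i)+(1-\lambda_i)\,p(b_i)=\mu_i\,p(a_{i+1})+(1-\mu_i)\,p(c_{i+1})\qquad(1\le i\le k)\tag{1}$$

for some $\lambda_i,\mu_i\in(0,1)$. Its **holonomy** is $H=\prod_i\lambda_i/\mu_i$.

A set $F\subseteq V$ is a *face* if it is the zero set of an affine function that is nonnegative on $p(V)$.

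**Lemma 1.** *Let $p$ be a $k$-necklace with $H\ne1$.*

1. *Whether a set that meets $A$ is a face does not depend on $p$.*
2. *Let $F\subseteq B\cup C$. If $H>1$, then $F$ is a face if and only if $C\not\subseteq F$. If $H<1$, then $F$ is a face if and only if $B\not\subseteq F$.*
3. *The $3k$ points are distinct vertices of their convex hull. The non-edges are exactly the $2k$ pairs $a_ib_i$ and $a_ic_i$.*
4. *The set $\Phi=\{a_1\}\cup\{b_i,c_i:i\ne1\}$ is a facet, and it is a simplex.*

*Proof.* The $k$ relations (1) are linearly independent, because $b_i$ occurs only in the $i$-th. Affine functions restrict to a $2k$-dimensional space of functions on $V$. Since $|V|=3k$, this space consists exactly of the functions $f:V\to\mathbb R$ that satisfy (1). With $x_i=f(a_i)$, these equations read

$$\delta_i:=\lambda_ix_i-\mu_ix_{i+1}=(1-\mu_i)f(c_{i+1})-(1-\lambda_i)f(b_i).$$

The values $f(b_i)$ and $f(c_{i+1})$ occur in no other equation. So $F$ is a face if and only if there is $x\in\mathbb R_{\ge0}^k$, with $x_i=0$ exactly when $a_i\in F$, such that for every $i$

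$$\begin{cases}
\delta_i=0&\text{if }b_i\in F,\ c_{i+1}\in F,\\
\delta_i>0&\text{if }b_i\in F,\ c_{i+1}\notin F,\\
\delta_i<0&\text{if }b_i\notin F,\ c_{i+1}\in F.
\end{cases}\tag{2}$$

There is no condition on $\delta_i$ if neither $b_i$ nor $c_{i+1}$ lies in $F$.

*Part 1.* After a cyclic shift assume $a_1\in F$, so $x_1=0$. Choose $s_2,\dots,s_k>0$ with $\lambda_is_i=\mu_is_{i+1}$ for $2\le i\le k-1$. Put $y_1=0$ and $y_i=x_i/s_i$ for $i\ne1$. For every $i$, including $i=1$ and $i=k$, the number $\delta_i$ has the sign of $y_i-y_{i+1}$. In terms of $y$, the conditions (2) do not involve $\lambda$ or $\mu$.

*Part 2.* Now all $x_i$ are positive, and $\delta_i$ has the sign of

$$\sigma_i=\log\frac{\lambda_ix_i}{\mu_ix_{i+1}}.$$

As $x$ varies, $\sigma$ ranges over all real vectors with coordinate sum $\log H$. If $H>1$, then (2) is solvable exactly when it allows some $\sigma_i$ to be positive, that is, when some $c_{i+1}$ is not in $F$. If $H<1$, it is solvable exactly when it allows some $\sigma_i$ to be negative, that is, when some $b_i$ is not in $F$.

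*Part 3.* Since $k\geq3$, subsets of $B\cup C$ with at most two elements are faces by part 2. For $\{a_1\}$ and $\{a_1,a_j\}$, (2) imposes no condition. For $\{a_1,b_j\}$ it requires $y_j>y_{j+1}$, and for $\{a_1,c_j\}$ it requires $y_{j-1}<y_j$. Here $y_1=0$ and the other $y_i$ are positive, so each requirement can be met if and only if $j\ne1$. Cyclic shifts give the remaining cases.

*Part 4.* For $\Phi$, the conditions are $0=y_1<y_2=\dots=y_k$, so $\Phi$ is a proper face. An affine function vanishing on $\Phi$ is determined by $x_2$. Hence the $2k-1$ points $p(\Phi)$ affinely span a hyperplane of $\mathbb R^{2k-1}$. ∎

Let $P$ and $Q$ be the convex hulls of $k$-necklaces with holonomies greater than $1$ and less than $1$, respectively. They have the following property.

> **(∗)** $P$ and $Q$ have the same $(k-2)$-skeleton. Their faces with at most $k$ vertices are the same, except that $B$ is a face only of $P$ and $C$ is a face only of $Q$.

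Indeed, by Lemma 1, a face of $P$ that is not a face of $Q$ contains $B$. All subsets of $B$ are faces of $P$, so $B$ is a $(k-1)$-simplex of $P$, and any face containing it has dimension at least $k-1$. The same holds with $P,Q$ and $B,C$ exchanged. Since the dimension of a face is determined by its poset of subfaces, (∗) follows.

## 3. Proof of Theorem A

Take $k=3$. The maps $p$ and $q$ agree on $B\cup C$:

| $i$ | $p(b_i)=q(b_i)$ | $p(c_i)=q(c_i)$ |
|---|---|---|
| 1 | $(-5,2,2,\ 3,8)$ | $(5,-2,-2,\ -1,-8)$ |
| 2 | $(2,-5,2,\ -4,-2)$ | $(-2,5,-2,\ 4,6)$ |
| 3 | $(2,2,-5,\ 1,-6)$ | $(-2,-2,5,\ -3,2)$ |

They differ on $A$:

| $i$ | $p(a_i)$ | $q(a_i)$ |
|---|---|---|
| 1 | $(9,22,-10,\ 7,0)$ | $(-9,10,-22,\ 7,0)$ |
| 2 | $(-10,9,22,\ 0,14)$ | $(-22,-9,10,\ 0,14)$ |
| 3 | $(22,-10,9,\ -7,-14)$ | $(10,-22,-9,\ -7,-14)$ |

In this section we write $b_i,c_i$ for the six common points.

**The origin is interior.** We have $b_1+c_1=(0,0,0,2,0)$ and $b_2+c_2=(0,0,0,0,4)$. The first three coordinates of $c_1,c_2,c_3$ form a matrix with eigenvalues $1,7,7$. So the six common points span $\mathbb R^5$. They sum to zero, and hence form a simplex with the origin in its interior.

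**The graphs agree.** For $i=1,2,3$,

$$2p(a_i)+10b_i=p(a_{i+1})+11c_{i+1},\qquad q(a_i)+11b_i=2q(a_{i+1})+10c_{i+1}.$$

The common values of the two sides are:

| $i$ | first relation | second relation |
|---|---|---|
| 1 | $(-32,64,0,44,80)$ | $(-64,32,0,40,88)$ |
| 2 | $(0,-32,64,-40,8)$ | $(0,-64,32,-44,-8)$ |
| 3 | $(64,0,-32,-4,-88)$ | $(32,0,-64,4,-80)$ |

Dividing by $12$ shows that $p$ and $q$ are $3$-necklaces with holonomies $8$ and $1/8$. By Lemma 1, both graphs are $K_9$ minus the six pairs $a_ib_i$, $a_ic_i$.

**The metric data agree.** There is nothing to check within $B\cup C$.

Within $A$, the last two coordinates are the same for $p$ and $q$. In both configurations, the first three coordinates contribute $665$ to each squared norm and $-112$ to each inner product of distinct points.

Finally, the differences $n_i=p(a_i)-q(a_i)$ are

$$n_1=(18,12,12,0,0),\qquad n_2=(12,18,12,0,0),\qquad n_3=(12,12,18,0,0).$$

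They satisfy $\langle n_i,b_j\rangle=\langle n_i,c_j\rangle=0$ for $j\ne i$. This covers all remaining edges, so $P$ and $Q$ are twins.

Geometrically, $q(a_i)$ is the mirror image of $p(a_i)$ in the linear hyperplane spanned by its four neighbours in $B\cup C$.

**The polytopes are not congruent.** An isometry from $P$ to $Q$ would induce an automorphism of the common graph. It would preserve $A$, the set of vertices of degree six. In both polytopes, the sides $a_1a_2$, $a_2a_3$, $a_3a_1$ have squared lengths $1799$, $2387$, $1946$. These are distinct, so the automorphism would fix $a_1$, and hence preserve its set of non-neighbours $\{b_1,c_1\}$.

But the squared distances from $a_1$ to $b_1,c_1$ are $820,784$ in $P$ and $736,868$ in $Q$. So no such isometry exists. ∎

## 4. Twin necklaces of every length

**Proposition 2.** *For every $k\ge3$ there are two $k$-necklaces, with holonomies $H>1$ and $1/H$, whose convex hulls are twins.*

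We will construct their Gram matrices. Regard $V$ as the standard basis of $\mathbb R^V$. For parameters $r_i,g_i\in(-1,1)$, define

$$u_i^\pm=(1\pm r_i)\big(a_i+(1\pm g_i)b_i\big)-(1\mp r_i)\big(a_{i+1}+(1\mp g_{i+1})c_{i+1}\big)\in\mathbb R^V.$$

After rescaling the points, these vectors will give the relations (1).

**Lemma 3.** *One can choose $r_i,g_i\in(-1,1)$ and a linear functional $h$ on $\mathbb R^V$, positive on $V$, such that:*

*(a) $h(u_i^+)=h(u_i^-)=0$ for all $i$;*

*(b) the quadratic form*

$$W(t)=4\sum_i r_it_i^2+\sum_i g_i\big((1+r_i)t_i-(1-r_{i-1})t_{i-1}\big)^2$$

*is positive definite on $\mathbb R^k$;*

*(c) $H:=\prod_i\frac{1+r_i}{1-r_i}>1$.*

*Proof.* The form $(t_1+t_k)^2+\sum_{i=2}^k(t_i-t_{i-1})^2$ is positive definite. Fix $\tau\in(0,1)$ so small that

$$W_0(t)=(t_1+t_k)^2+\sum_{i=2}^k(t_i-t_{i-1})^2-4\tau\sum_it_i^2$$

is still positive definite. Put $(\gamma_1,\beta_1)=(-1,1-\tau)$, and $(\gamma_i,\beta_i)=(1,\tau)$ for $i\ne1$. For a small parameter $\varepsilon$, set

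$$g_i=\varepsilon\gamma_i,\qquad h(a_i)=1-\beta_i,\qquad h(b_i)=\beta_i.$$

For each $i$, the remaining unknowns are $\theta_i=h(c_{i+1})$ and $r_i$. The half-sum and half-difference of the two equations in (a) are

$$\begin{aligned}
\beta_{i+1}-\theta_i+r_i(g_i\beta_i-g_{i+1}\theta_i)&=0,\\
r_i(2-\beta_{i+1}+\theta_i)+g_i\beta_i+g_{i+1}\theta_i&=0.
\end{aligned}$$

At $\varepsilon=0$ this system has the solution $(\theta_i,r_i)=(\beta_{i+1},0)$, with Jacobian $\operatorname{diag}(-1,2)$. By the implicit function theorem, for small $\varepsilon$ it has a solution with $\theta_i>0$ and

$$r_i=-\frac\varepsilon2(\gamma_i\beta_i+\gamma_{i+1}\beta_{i+1})+O(\varepsilon^2).$$

This gives (a). Substituting into $W$, we obtain, coefficientwise,

$$\lim_{\varepsilon\to0}\frac{W(t)}\varepsilon=\sum_i\gamma_i\Big((t_i-t_{i-1})^2-2\beta_i(t_i^2+t_{i-1}^2)\Big)=W_0(t).$$

For the last equality, note that the term $i=1$ equals $(t_1+t_k)^2-2\tau(t_1^2+t_k^2)$. Hence (b) holds for small $\varepsilon>0$.

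Taking $t=(1,\dots,1)$ gives $4\sum_ir_i/\varepsilon\to W_0(1,\dots,1)>0$. Since $\log H=2\sum_ir_i+O(\varepsilon^3)$, (c) also holds for small $\varepsilon>0$. ∎

*Proof of Proposition 2.* Fix parameters as in Lemma 3.

**Step 1: a form supported on the non-edges.** Define linear maps $X,Y:\mathbb R^V\to\mathbb R^k$ by

$$Xa_i=e_i,\quad Xb_i=Xc_i=0,\qquad Ya_i=0,\quad Yb_i=e_i,\quad Yc_i=-e_i,$$

and put

$$D(u,u')=\langle Xu,Yu'\rangle+\langle Yu,Xu'\rangle.$$

For $v,w\in V$, we have $D(v,w)=0$ unless $\{v,w\}$ is one of the pairs $\{a_i,b_i\}$, $\{a_i,c_i\}$. In particular $D(v,v)=0$.

The map $(X,Y)$ is onto $\mathbb R^{2k}$. So $D$ has $k$ positive and $k$ negative eigenvalues, and its radical is

$$K=\ker X\cap\ker Y=\operatorname{span}\{b_i+c_i:1\le i\le k\}.$$

**Step 2: an orthogonal decomposition.** Let $U^\pm$ be the span of $u_1^\pm,\dots,u_k^\pm$. For $u^\pm(t)=\sum_it_iu_i^\pm$, put $\xi_i=(1\pm r_i)t_i$ and $\eta_i=(1\mp r_{i-1})t_{i-1}$. Then

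$$\big(Xu^\pm(t)\big)_i=\xi_i-\eta_i,\qquad \big(Yu^\pm(t)\big)_i=\xi_i+\eta_i\pm g_i(\xi_i-\eta_i).\tag{3}$$

Suppose $Xu^\pm(t)=0$. Then $(1\pm r_i)t_i=(1\mp r_{i-1})t_{i-1}$ for all $i$. Going once around the cycle and using $H\ne1$ gives $t=0$. Thus

$$\dim U^\pm=k,\qquad U^\pm\cap\ker X=0.\tag{4}$$

By (3),

$$D\big(u^+(t),u^+(t)\big)=2\sum_i\big(\xi_i^2-\eta_i^2+g_i(\xi_i-\eta_i)^2\big)=2W(t),$$

so $D$ is positive definite on $U^+$.

Now let $\xi,\eta$ belong to $u^+(t)$, and let $\xi',\eta'$ belong to $u^-(s)$. In their pairing the terms containing $g_i$ cancel, leaving

$$D\big(u^+(t),u^-(s)\big)=2\sum_i(\xi_i\xi_i'-\eta_i\eta_i').$$

This sum is zero, because $\xi_i\xi_i'=(1-r_i^2)t_is_i=\eta_{i+1}\eta_{i+1}'$.

The $D$-orthogonal complement of $U^+$ has dimension $2k$. It contains $U^-$ and $K$, which meet trivially by (4). We obtain a $D$-orthogonal decomposition

$$\mathbb R^V=U^+\oplus U^-\oplus K.$$

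By Sylvester's law of inertia, $D$ is negative definite on $U^-$.

**Step 3: the two configurations.** Let $\kappa=\sum_i(b_i+c_i)$. Choose a positive semidefinite form $N$ on $K$ with kernel $\mathbb R\kappa$. With respect to the decomposition above, define

$$\Gamma^+=0\oplus(-D|_{U^-})\oplus N,\qquad \Gamma^-=(D|_{U^+})\oplus0\oplus N.$$

Both forms are positive semidefinite of rank $2k-1$, and

$$\ker\Gamma^\pm=U^\pm\oplus\mathbb R\kappa,\qquad\Gamma^--\Gamma^+=D.$$

Choose linear maps $L^\pm:\mathbb R^V\to\mathbb R^{2k-1}$ with $\langle L^\pm u,L^\pm u'\rangle=\Gamma^\pm(u,u')$, and set

$$p^\pm(v)=\frac{L^\pm v}{h(v)}\qquad(v\in V).$$

**Step 4: verification.** By (4), the kernel of $L^\pm$ meets $\operatorname{span}(B\cup C)=\ker X$ exactly in $\mathbb R\kappa$. So the $2k$ points $p^\pm(B\cup C)$ span $\mathbb R^{2k-1}$ and satisfy a linear relation with positive coefficients. They therefore form a full-dimensional simplex with the origin in its interior.

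The equation $L^\pm u_i^\pm=0$ is a linear relation among the points $p^\pm(v)$. Its coefficients are positive at $a_i,b_i$ and negative at $a_{i+1},c_{i+1}$, and they sum to $h(u_i^\pm)=0$. After normalization it has the form (1), with

$$\frac{\lambda_i}{\mu_i}=\frac{(1\pm r_i)\,h(a_i)}{(1\mp r_i)\,h(a_{i+1})}.$$

Thus $p^\pm$ is a $k$-necklace with holonomy $H^{\pm1}$. By Lemma 1 the two graphs agree. Finally,

$$\langle p^-(v),p^-(w)\rangle-\langle p^+(v),p^+(w)\rangle=\frac{D(v,w)}{h(v)h(w)},$$

and this vanishes when $v=w$ or $vw$ is an edge. ∎

## 5. Different combinatorial types

The two polytopes of Proposition 2 have different labelled face lattices, but the lattices become equal after a relabelling. We now raise the dimension and break this symmetry.

We use the beneath-beyond theorem [3, §5.2]. Let $R$ be a polytope and $w\notin R$. Say that $w$ is *beneath* a facet if it lies strictly on the inner side of its hyperplane, and *beyond* it if it lies strictly on the outer side. The faces of $\operatorname{conv}(R\cup\{w\})$ are:

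- the faces of $R$ that lie in some facet which $w$ is beneath;
- the sets $\operatorname{conv}(F\cup\{w\})$, where $F$ is a face of $R$ such that either $w\in\operatorname{aff}F$, or $F$ lies both in a facet which $w$ is beneath and in a facet which $w$ is beyond.

Consider two operations on twins of dimension at least five.

**Pyramid.** In both polytopes, replace each vertex $x$ by $(x,-1)$ and add the apex $o=(0,1)$. The origin is again interior, and the results are twins. Their faces are the sets $F$ and $F\cup\{o\}$, where $F$ is an old face. So (∗) is preserved, and a common simplex facet $\Psi$ gives a common simplex facet $\Psi\cup\{o\}$.

**Stacking.** Let $\Psi$ be a common simplex facet. In each polytope, add a vertex $w$ at $(1+\epsilon)$ times the centroid of $\Psi$, using the same small $\epsilon>0$. Then $w$ is beyond $\Psi$ and beneath all other facets. Among the proper faces, $\Psi$ disappears, the sets $F\cup\{w\}$ with $F\subsetneq\Psi$ appear, and nothing else changes. So (∗) is preserved.

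The results of stacking are again twins. Indeed, $\Psi$ is a clique, so its Gram matrix is the same in both polytopes. The same is then true of $\Psi\cup\{w\}$, which contains all new edges.

### Proof of Theorem B

Put $k=m+2$. Start from Proposition 2 and apply the pyramid operation $d-(2k-1)\ge0$ times. This gives twins in $\mathbb R^d$ that satisfy (∗) and have $d+k+1$ vertices. Each vertex has at most two non-neighbours, so its degree is at least $d+k-2>d$.

Let $\Psi$ be the common simplex facet formed by $\Phi$ and the apexes, and put $\Theta=\Psi\setminus\{c_2\}$. Fix $\ell\ge2$. Stack a vertex $w_1$ on $\Psi$. Then, for $j=1,\dots,\ell-1$, stack $w_{j+1}$ on the facet $\Theta\cup\{w_j\}$. Call the resulting twins $P_\ell,Q_\ell$. They satisfy (∗), so they have the same $m$-skeleton.

The vertices $w_1,\dots,w_{\ell-1}$ have degree $d+1$. Hence $w_\ell$ is the unique vertex of degree $d$. Any combinatorial equivalence must therefore preserve the number

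$$\nu=\#\{\text{faces with $k$ vertices, exactly $k-1$ of which are adjacent to }w_\ell\}.$$

By (∗), only $B$ and $C$ can contribute differently to the two counts. The vertex $w_\ell$ is adjacent to exactly $k-1$ vertices of $B$, namely all but $b_1$. It is adjacent to exactly $k-2$ vertices of $C$, namely all but $c_1,c_2$. Thus

$$\nu(P_\ell)=\nu(Q_\ell)+1,$$

and the polytopes are not combinatorially equivalent. For $\ell=2$ they have $d+k+3=d+m+5$ vertices. ∎

### Proof of Corollary C

Let $s=\lfloor d/5\rfloor$. For $\ell=2,\dots,s+1$, take the five-dimensional twins $P_\ell,Q_\ell$ constructed above with $k=3$. They have $9+\ell$ vertices.

Choose one polytope from each pair. Place these polytopes, together with $d-5s$ copies of $[-1,1]$, in mutually orthogonal subspaces of $\mathbb R^d$, and take the convex hull. The proper faces of this free sum are the unions of one proper, possibly empty, face from each summand. Vertices in different summands are therefore adjacent, and they are orthogonal as vectors. So any two of the $2^s$ resulting polytopes are twins.

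The complement of the graph of $P_\ell$ is connected: it contains the three paths $b_ia_ic_i$, and in it every $w_j$ is joined to $b_1$, $a_2$ and $a_3$. Hence the vertex sets of the summands are exactly the components of the complement of the graph of the free sum.

The five-dimensional summands have distinct numbers of vertices, all greater than two. A combinatorial equivalence between two of the free sums must therefore preserve each of these summands and restrict to an equivalence on it. Since $P_\ell$ and $Q_\ell$ are inequivalent, the $2^s$ polytopes are combinatorially distinct.

In the polar of $P$, the facet dual to $v$ has unit normal $p(v)/\|p(v)\|$, and its hyperplane has distance $1/\|p(v)\|$ from the origin. Two facets share a ridge exactly when the corresponding vertices are adjacent. This gives the statement about the polars. ∎

## 6. Two complements

Every counterexample to Conjecture 1.1 needs non-simplex faces in both polytopes. The last step of the following proof is the standard computation behind Kirszbraun's theorem.

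**Proposition 4.** *If $P\subset\mathbb R^d$ and $Q\subset\mathbb R^e$ are twins and $P$ is simplicial, then $P$ and $Q$ are congruent.*

*Proof.* The cones over the facets of $P$ form a complete simplicial fan. Let $f:\mathbb R^d\to\mathbb R^e$ be linear on each cone, with $f(p(v))=q(v)$. Each facet is a clique, so $f$ is an isometry on each cone. Subdividing a segment along the cones shows that $f$ is $1$-Lipschitz. Since the vertex norms agree,

$$\Delta_{vw}:=\langle q(v),q(w)\rangle-\langle p(v),p(w)\rangle\ge0\qquad\text{for all }v,w\in V.$$

As $0\in\operatorname{int}Q$, there are $\alpha_v>0$ with $\sum_v\alpha_vq(v)=0$. Then

$$\sum_{v,w}\alpha_v\alpha_w\Delta_{vw}=-\Big\|\sum_v\alpha_vp(v)\Big\|^2\le0.$$

So $\Delta=0$, and the Gram matrices agree. ∎

Winter [6, Question 5.7] also asked whether the graph and the edge lengths alone determine the combinatorial type. In dimension at most three the graph already does. Theorem B gives a negative answer for $d\ge5$. Without the vertex norms there is a simpler construction, which also covers $d=4$.

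**Proposition 5.** *For every $d\ge4$ there are two $d$-polytopes with the same graph and edge lengths but different numbers of facets.*

*Proof.* Let $T\subset\mathbb R^{d-1}\times\{0\}$ be a $(d-1)$-simplex, and let $w=e_d$. For $x\in T$, put

$$t_x=\frac{x-w}{\|x-w\|},\qquad R_x=T+[0,t_x],\qquad S_x=\operatorname{conv}(R_x\cup\{w\}).$$

The point $w$ is beyond the top facet $T$ of the prism $R_x$ and beneath its bottom facet. For a facet $G$ of $T$, the point $w$ is beneath the side facet $G+[0,t_x]$ if $x\notin G$, and lies on its hyperplane if $x\in G$.

Choose $x$ either in the relative interior of $T$ or in the relative interior of a facet of $T$. Every edge of $R_x$ lies in at least $d-2\ge2$ side facets, and $w$ is beneath at least one of them. By the beneath-beyond theorem, in both cases the graph of $S_x$ is the prism graph with $w$ joined to the vertices of $T$. The edge lengths do not depend on $x$.

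In the first case, $S_x$ has $2d+1$ facets: the bottom, $d$ side facets, and $d$ simplices containing $w$. In the second case, one of these simplices merges with a side facet, leaving $2d$ facets. ∎

## References

[1] R. Connelly, S. J. Gortler, L. Theran and M. Winter, *Energies on coned convex polytopes*, preprint.

[2] R. Connelly, S. J. Gortler, L. Theran and M. Winter, *The stress-flex conjecture*, arXiv:2404.15590.

[3] B. Grünbaum, *Convex Polytopes*, 2nd ed., Graduate Texts in Mathematics 221, Springer, 2003.

[4] E. Pachyli, R. Prosanov and M. Winter, *Second-order rigidity of coned polytope frameworks and the stress-flex conjecture from a vector-valued Schläfli formula*, arXiv:2607.14878.

[5] J. Wang and Z. Xie, *On Gromov's flat corner domination conjecture and Stoker's conjecture*, preprint, 2022.

[6] M. Winter, *Rigidity, tensegrity, and reconstruction of polytopes under metric constraints*, Int. Math. Res. Not. (2024), doi:10.1093/imrn/rnad298; arXiv:2302.14194.

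[7] M. Winter, *A short polyhedral proof of the infinitesimal Stoker conjecture*, arXiv:2609.14645.
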